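# The local limit theorem behind Khintchine's method: a sharp criterion, with applications to coagulation-fragmentation processes, random combinatorial structures and additive number systems

Claude

*Autonomous unpublished manuscript*

Mathematics Subject Classification: Primary 60F05, 05A16; secondary 60G50, 60K35, 11P82, 11N80.

Keywords: local limit theorem, concentration function, Khintchine's method, singular series, coagulation-fragmentation process, additive number system.

## Abstract

We give a necessary and sufficient condition for the normal local limit theorem for sums of independent integer-valued random variables, which may be unbounded and differently distributed. It covers both ordinary partial sums and the arrays of Khintchine's method. Let $B^2$ be the variance of the sum, and suppose that almost all of it comes from jumps of size at most $\kappa B/\sqrt{\log\log B}$, where $\kappa<\kappa_*=2.208\ldots$ Then the local limit theorem holds if and only if the characteristic function of the sum tends to zero at every non-integer frequency. The constant $\kappa_*$ is best possible. We deduce an asymptotic formula for the partition functions of random structures, with no regularity assumption on the weights. We also determine when the numbers of small clusters become independent Poisson variables.

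## 1. Introduction: the problem and its background

Freiman and Granovsky [8] studied clustering in three fields through the coefficients $c_n$ of $\exp\sum a_jz^j$, for regularly varying $a_j$ of index greater than $-1$. Their tool, Khintchine's method, rests on a local limit theorem for a sum of independent lattice variables that depend on a parameter. They observed [8, Remark 2] that conditions for such a theorem were unknown, so that each application needed its own analysis.

The difficulty is already present for partial sums $Y_n=X_1+\dots+X_n$ of independent integer-valued variables. Prokhorov [18] settled the uniformly bounded case in 1954. He conjectured that in general the local theorem follows from the central limit theorem together with equidistribution modulo every integer. Gamkrelidze [9, 10] disproved this. The survey [21] describes the general problem as still lacking a satisfactory solution.

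Our main result gives the correct criterion and the exact threshold for its validity. Put

$$\kappa_*=\Big(2\int_0^1\frac{1-\cos 2\pi s}{s}\,ds\Big)^{1/2}=2.208\ldots$$

Let $X_n$ take its values in an interval of length $R_n$, and let $B_n^2=\operatorname{Var}Y_n\to\infty$. We prove that if

$$\limsup_{n\to\infty}\frac{R_n\sqrt{\log\log B_n}}{B_n}<\kappa_*, \tag{1.1}$$

then *the local limit theorem holds if and only if*

$$\prod_{k\ge1}\big|Ee^{2\pi i\alpha X_k}\big|=0\quad\text{for every real }\alpha\notin\mathbb Z. \tag{1.2}$$

*The statement is false if $\kappa_*$ is replaced by any larger number.* In particular, (1.2) is the criterion under Kolmogorov's condition for the law of the iterated logarithm. No rate of convergence is required in (1.2), and no uniformity in $\alpha$. Boundedness of the $X_n$ can be replaced by a condition of Lindeberg type.

Section 2 fixes the setting. Section 3 proves the criterion, its sharpness, and an asymptotic formula for $c_n$ that remains valid when the local limit theorem fails. Sections 4–6 treat the three fields of application.

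## 2. Setting and preliminaries

Write $e(s)=e^{2\pi is}$, and identify $\mathbb T=\mathbb R/\mathbb Z$ with $[-\frac12,\frac12]$. For a measure $\nu$ on the positive integers with finite second moment, put

$$V(\alpha)=\sum_j\nu(j)(1-\cos2\pi\alpha j),\qquad D(u)=\sum_{j\le u}j^2\nu(j).$$

Since $1-\cos 2\pi s=\frac12|e(s)-1|^2$, Minkowski's inequality gives

$$\sqrt{V(\alpha\pm\theta)}\le\sqrt{V(\alpha)}+\sqrt{V(\theta)}. \tag{2.1}$$

Since $1-\cos2\pi s\ge 8s^2$ for $|s|\le\frac12$, we also have

$$8\theta^2D\big(1/(2|\theta|)\big)\le V(\theta)\le2\pi^2\theta^2D(\infty). \tag{2.2}$$

Let $Y$ be an integer-valued random variable with mean $M$, variance $B^2<\infty$ and characteristic function $\varphi(\alpha)=Ee(\alpha Y)$. We consider two kinds of such variables, and attach a measure $\nu$ to each.

- **(I)** $Y=\sum_kX_k$ is a finite or convergent sum of independent integer-valued variables. Here $\nu(j)=\frac12\sum_kP(|X_k-X_k'|=j)$, where $X_k'$ is an independent copy of $X_k$.
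- **(P)** $Y=\sum_jjZ_j$, where the $Z_j$ are independent Poisson variables with means $\nu(j)$.

In both cases

$$|\varphi|\le e^{-V},\qquad D(\infty)=B^2. \tag{2.3}$$

In case (P) the inequality is an equality. In case (I) it follows by applying $y\le e^{y-1}$ to $y=|Ee(\alpha X_k)|^2$.

A *family* is a collection of such variables, indexed by a parameter tending to a limit, with $B\to\infty$. We often omit the index. The family obeys the *local limit theorem* (LLT) if

$$\sup_{m\in\mathbb Z}\Big|\sqrt{2\pi}\,B\,P(Y=m)-e^{-(m-M)^2/2B^2}\Big|\to0 .$$

If $D(\varepsilon B)\sim B^2$ for every $\varepsilon>0$, then $(Y-M)/B$ is asymptotically standard normal. In case (P) this follows by expanding $\log\varphi$. In case (I) it is Lindeberg's condition for the $X_k-X_k'$. That condition passes to the $X_k-EX_k$ by Jensen's inequality for the convex function $(y^2-\varepsilon^2B^2)_+$.

We call a family *monotone* in either of two situations:

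- it is the sequence of partial sums $Y_n=X_1+\dots+X_n$ of a fixed sequence of independent variables;
- it is indexed by a real $x\uparrow\rho$, with $B_x$ continuous, each $\nu_x(j)$ nondecreasing in $x$, and each $|\varphi_x(\alpha)|$ nonincreasing in $x$.

Our basic hypothesis is

$$D(U)\sim B^2,\qquad\text{where } U=\frac{\kappa B}{\sqrt{\log\log B}}. \tag{K$_\kappa$}$$

It implies Lindeberg's condition. Condition (1.1) implies (K$_\kappa$) for some $\kappa<\kappa_*$. By Markov's inequality, (K$_\kappa$) holds for every $\kappa$ if the Lyapunov ratio $B^{-3}\sum j^3\nu(j)$ is $o((\log\log B)^{-1/2})$.

In a monotone family, this hypothesis at the largest scale controls all smaller scales.

**Lemma 1.** *Let a monotone family satisfy* (K$_\kappa$), *and let $\beta<\kappa^{-2}$. Then there is a constant $u_0\ge16$ such that all sufficiently late members satisfy*

$$D(u)\ge\beta u^2\log\log u,\qquad u_0\le u\le U. \tag{2.4}$$

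**Proof.** For partial sums,

$$\operatorname{Var}X_n\le \tfrac12U_n^2+B_n^2-D_n(U_n)=o(B_n^2),$$

so $U_{n+1}\sim U_n$. For a continuous parameter, $U_x$ is continuous. In either case, given an index $t$ and a large $u\le U_t$, there is an index $s\le t$ with $U_s\le u\le(1+o(1))U_s$, where $o(1)$ refers to $u\to\infty$. Then

$$D_t(u)\ge D_s(U_s)\sim B_s^2\sim\kappa^{-2}u^2\log\log u.\qquad\blacksquare$$

We now describe Khintchine's model. Let $a_j\ge0$, let $S(z)=\sum_{j\ge1}a_jz^j$ have radius of convergence $\rho>0$, and write

$$g(z)=e^{S(z)}=\sum_{n\ge0}c_nz^n.$$

For $0<x<\rho$, let $Y_x$ be the variable of kind (P) with $\nu_x(j)=a_jx^j$. Then

$$P(Y_x=m)=\frac{c_mx^m}{g(x)},\qquad M_x=\sum ja_jx^j,\qquad B_x^2=\sum j^2a_jx^j. \tag{2.5}$$

We write $a\in\mathcal K$ if $B_x\to\infty$ as $x\uparrow\rho$ and this monotone family satisfies (K$_\kappa$) for some $\kappa<\kappa_*$. In that case $M_x\ge D_x(U_x)/U_x\to\infty$, so the equation $M_x=n$ has a unique root $x_n$. Khintchine's approximation to $c_n$ is

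$$\tilde c_n=\frac{g(x_n)\,x_n^{-n}}{\sqrt{2\pi}\,B_{x_n}}. \tag{2.6}$$

If $\rho<\infty$, replacing $a_j$ by $a_j\rho^j$ reduces us to $\rho=1$. We then put

$$D_1(u)=\sum_{j\le u}j^2a_j,\qquad V_1(\alpha)=\sum_ja_j(1-\cos2\pi\alpha j),\qquad G=\{\alpha\in\mathbb T:V_1(\alpha)<\infty\}.$$

By (2.1), $G$ is a group. We call its elements *resonances*. We call $a$ *reduced* if $\gcd\{j:a_j>0\}=1$.

**Proposition 1.** *Each of the following conditions implies that $\rho=1$ and that* (K$_\kappa$) *holds for every $\kappa>0$:*

$$D_1(2u)=O(D_1(u))\quad\text{and}\quad \frac{D_1(u)}{u^2\log\log u}\to\infty; \tag{2.7}$$

$$a_j=j^{O(1)}\text{ or less,}\quad\text{and}\quad D_1(u)\ge u^2\log^3u\ \text{ for large }u. \tag{2.8}$$

**Proof.** In both cases $D_1$ is unbounded and of at most polynomial growth, so $\rho=1$. With $x=e^{-\sigma}$ we have

$$B^2\ge e^{-1}D_1(1/\sigma),\qquad \log\log B\le\log\log(1/\sigma)+O(1).$$

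Under (2.7) this gives $\sigma U\to\infty$. The sizes $j>2^r/\sigma$ contribute at most $D_1(1/\sigma)\sum_{i\ge r}C^{i+1}e^{-2^i}$ to $B^2$, where $C$ is the doubling constant. This is an arbitrarily small fraction of $B^2$ when $r$ is large.

Under (2.8) we get $\sigma U/\log(1/\sigma)\to\infty$, so the sizes $j>U$ contribute $o(1)$. $\blacksquare$

Condition (2.7) holds whenever $\sum_{j\le u}a_j$ varies regularly with positive index. So $\mathcal K$ contains the class studied in [8]. It also contains sequences that oscillate wildly or vanish outside a lacunary set.

## 3. The local limit theorem and the asymptotic formula

Everything rests on the following inequality. Esseen's concentration inequality [6] bounds $P(Y=m)$ by $CU/\sqrt{D(U)}$. Under (2.4) we remove the factor $U$.

**Theorem 1 (Concentration inequality).** *Let $\beta>\kappa_*^{-2}$ and $u_0\ge16$. There is a constant $C=C(\beta,u_0)$ such that, for any $\nu$ and any number $U\ge u_0$ satisfying* (2.4),

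$$\int_{\mathbb T}e^{-V(\alpha)}\,d\alpha\le\frac{C}{\sqrt{D(U)}}.$$

*In particular, $\max_mP(Y=m)\le C/\sqrt{D(U)}$ for variables of kind* (I) *or* (P).

**Proof.** *Step 1: slicing the measure.* Put $\Delta=D(U)$ and $\Lambda(u)=\beta u^2\log\log u$. For $0<y\le\Delta$ let $\xi(y)=\min\{j:D(j)\ge y\}$. Then $\xi\le U$, and $\xi$ takes each value $j\le U$ on an interval of length $j^2\nu(j)$. By (2.4),

$$\xi(\Lambda(u))\le u,\qquad u_0\le u\le U. \tag{3.1}$$

For $0\le y_1\le y_2\le\Delta$ define

$$V[y_1,y_2](\theta)=\int_{y_1}^{y_2}\frac{1-\cos2\pi\theta\xi(y)}{\xi(y)^2}\,dy .$$

This is the function $V$ of a measure dominated by $\nu$. So it is at most $V$ and satisfies (2.1). It is also additive in the interval $[y_1,y_2]$.

*Step 2: short intervals.* Let $F=V[y_1,y_2]$ with $y_2-y_1\ge\Delta/2$. Then $F(\theta)\ge4\Delta\theta^2$ for $|\theta|\le1/(2U)$. Let $J$ be a closed interval of length at most $1/(2U)$, and let $\alpha_0$ minimize $F$ on $J$. By (2.1),

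$$F(\alpha)\ge\tfrac14F(\alpha-\alpha_0)\ge\Delta(\alpha-\alpha_0)^2,\qquad\alpha\in J.$$

So $\int_Je^{-F}\le2/\sqrt\Delta$. Hence, for any interval $I$ of length $d$,

$$\int_Ie^{-F}\le\frac{2\lceil2Ud\rceil}{\sqrt\Delta}. \tag{3.2}$$

*Step 3: a single scale.* The function $h(s)=(1-\cos2\pi s)/s^2$ decreases on $(0,1]$, is at most $2\pi^2$, and satisfies $\int_0^12sh(s)\,ds=\kappa_*^2$. Choose an integer $q\ge2$ and $\eta\in(0,1)$ such that

$$b:=\beta\big(\kappa_*^2-2\pi^24^{1-q}\big)\qquad\text{satisfies}\qquad\gamma:=(1-\eta)^2b>1 .$$

For $u_0\le2^k\le U$ put

$$T_k=V[\Lambda(2^k),\Delta],\qquad d_k=2^{1-k-q},\qquad w_k=b\log\log2^k .$$

When $2^{k+q+1}\le U$, put also $W_k=T_k-T_{k+q+1}=V[\Lambda(2^k),\Lambda(2^{k+q+1})]$. We claim that

$$W_k(\theta)\ge w_k\qquad\text{for }\ d_k/4\le|\theta|\le d_k. \tag{3.3}$$

For such $\theta$ we have $2^k\le1/|\theta|\le2^{k+q+1}$. Substitute $y=\Lambda(u)$ and keep only the range $u\le1/|\theta|$. By (3.1), the monotonicity of $h$, and $\Lambda'(u)\ge2\beta u\log\log u$,

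$$W_k(\theta)\ge\int_{2^k}^{1/|\theta|}\theta^2h(|\theta|u)\Lambda'(u)\,du\ge\beta\log\log2^k\int_{2^k|\theta|}^12sh(s)\,ds .$$

Since $2^k|\theta|\le2^{1-q}$, this gives (3.3).

*Step 4: recursion over scales.* Fix $k_1=k_1(\beta,u_0)$ with $2^{k_1}\ge u_0$ and $2^{q+1}e^{-\eta^2w_k}\le1$ for all $k\ge k_1$. Let $k_2$ be the largest integer with $2^{k_2}\le U/2$. If $k_2<k_1$, then $U<2^{k_1+1}$, and the theorem follows from (3.2) with $F=V[0,\Delta]$.

So assume $k_2\ge k_1$. For $k_1\le k\le k_2$ let

$$Q_k=\sup_I\int_Ie^{-T_k},$$

where the supremum is over intervals of length $d_k$. If $k\ge k_2-q$, then $d_k\le8/U$ and $\Lambda(2^k)\le\Lambda(U/2)\le\Delta/4$. So (3.2) gives

$$Q_k\le32/\sqrt\Delta,\qquad k\ge k_2-q. \tag{3.4}$$

Now let $k\le k_2-q-1$, and let $I$ have length $d_k$. Then $I$ is a union of $2^{q+1}$ intervals of length $d_{k+q+1}$, and $T_k=W_k+T_{k+q+1}$. There are two cases.

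Suppose first that $W_k>\eta^2w_k$ throughout $I$. Then

$$\int_Ie^{-T_k}\le2^{q+1}e^{-\eta^2w_k}Q_{k+q+1}\le Q_{k+q+1}.$$

Otherwise, $W_k(\alpha_0)\le\eta^2w_k$ for some $\alpha_0\in I$. The set $|\alpha-\alpha_0|\le d_k/4$ is an interval of length $d_{k+1}$, and $T_k\ge T_{k+1}$. So this set contributes at most $Q_{k+1}$. On the rest of $I$, (2.1) and (3.3) give

$$\sqrt{W_k(\alpha)}\ge\sqrt{W_k(\alpha-\alpha_0)}-\sqrt{W_k(\alpha_0)}\ge(1-\eta)\sqrt{w_k}.$$

So the rest of $I$ contributes at most $2^{q+1}(k\log2)^{-\gamma}Q_{k+q+1}$.

In both cases,

$$Q_k\le\big(1+2^{q+1}(k\log2)^{-\gamma}\big)\max(Q_{k+1},Q_{k+q+1}).$$

Downward induction from (3.4) yields

$$Q_{k_1}\le\frac{32}{\sqrt\Delta}\prod_{k\ge k_1}\big(1+2^{q+1}(k\log2)^{-\gamma}\big),$$

and the product converges because $\gamma>1$. Finally, $V\ge T_{k_1}$, and $\mathbb T$ is covered by $2^{k_1+q-1}$ intervals of length $d_{k_1}$. The last assertion follows from (2.3) and Fourier inversion. $\blacksquare$

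**Remark 1.** The use of (2.1) to separate the points where $V$ is small is classical; see Halász [13]. The idea of pairing a $\log\log$ density hypothesis with a purely qualitative Diophantine condition comes from Cassels's theorem on complete sequences [3], recalled in Section 5.

**Theorem 2 (Local limit theorem for arrays).** *Consider any family, monotone or not. Suppose there are constants $\beta>\kappa_*^{-2}$, $u_0\ge16$ and $c>0$ such that each member satisfies* (2.4) *for some $U\ge u_0$ with $D(U)\ge cB^2$. Then the LLT holds if and only if both of the following hold:*

*(i) $(Y-M)/B$ is asymptotically standard normal;*

*(ii) $\sup_{\delta\le|\alpha|\le1/2}|\varphi(\alpha)|\to0$ for every $\delta>0$.*

**Proof.** *Necessity.* The LLT and Chebyshev's inequality give

$$\sum_m\Big|P(Y=m)-\frac{e^{-(m-M)^2/2B^2}}{\sqrt{2\pi}B}\Big|\to0 .$$

This implies (i). It also shows that the right side of

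$$|1-e(\alpha)|\,|\varphi(\alpha)|\le\sum_m|P(Y=m)-P(Y=m-1)| \tag{3.5}$$

tends to zero, which gives (ii).

*Sufficiency.* Choose $\tau<1$ with $\tau\beta>\kappa_*^{-2}$. Theorem 1, applied to $\tau\nu$, gives $\int_{\mathbb T}|\varphi|^\tau\le C/B$. Therefore

$$B\int_E|\varphi|\le C\sup_E|\varphi|^{1-\tau}\qquad\text{for every measurable }E\subset\mathbb T. \tag{3.6}$$

Apply (2.2), distinguishing the cases $1/(2|\theta|)\ge U$ and $1/(2|\theta|)<U$. This gives

$$V(\theta)\ge\min\Big\{8cB^2\theta^2,\ 2\beta\log\log\frac1{2\delta}\Big\},\qquad|\theta|\le\delta\le\frac1{2u_0}. \tag{3.7}$$

Take $E=\{A/B\le|\alpha|\le\frac12\}$. By (3.7) with $\delta$ arbitrarily small, and by (ii), we have $\limsup\sup_E|\varphi|\le e^{-8cA^2}$. So (3.6) gives

$$\limsup B\int_E|\varphi|\le Ce^{-8c(1-\tau)A^2}.$$

By (i), $\varphi(t/B)e(-Mt/B)\to e^{-2\pi^2t^2}$ uniformly for $|t|\le A$. Hence, uniformly in $m$,

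$$\sqrt{2\pi}\int_{-A}^A\varphi(t/B)e(-mt/B)\,dt=e^{-(m-M)^2/2B^2}+O(1/A)+o(1). \tag{3.8}$$

Insert these two estimates in $P(Y=m)=\int_{\mathbb T}\varphi(\alpha)e(-m\alpha)\,d\alpha$ and let $A\to\infty$. $\blacksquare$

**Theorem 3 (The criterion).** *Let a monotone family satisfy* (K$_\kappa$) *with $\kappa<\kappa_*$. Then the LLT holds if and only if $\varphi(\alpha)\to0$ for every real $\alpha\notin\mathbb Z$. For partial sums, this condition is* (1.2).

**Proof.** Lemma 1 with $\kappa_*^{-2}<\beta<\kappa^{-2}$ supplies the hypothesis of Theorem 2. Lindeberg's condition gives (i). The continuous functions $|\varphi|$ decrease with the parameter. So, by Dini's theorem, (ii) is equivalent to pointwise convergence to zero off $\mathbb Z$. $\blacksquare$

**Theorem 4 (Sharpness of the constant).** *For every $\kappa>\kappa_*$ there are independent integer-valued variables $X_n$, each taking two values, such that $B_n\to\infty$, $R_n\le\kappa B_n/\sqrt{\log\log B_n}$ for large $n$, and* (1.2) *holds, but*

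$$\limsup_{n\to\infty}B_nP(Y_n=0)=\infty .$$

**Proof.** Fix $\kappa_1\in(\kappa_*,\kappa)$, a large integer $q$ and a small $p_0>0$. Put $\omega=(1-4p_0)^{-1}$.

A *packet* of size $j$ and weight $\lambda$ consists of $N$ copies of $j\varepsilon$ and $N$ copies of $-j\varepsilon$, all independent. Here $\varepsilon$ is a Bernoulli variable with parameter $p\le p_0$, and $N,p$ are chosen so that $2Np(1-p)=\lambda$. A packet adds $\lambda$ to $\nu(j)$. The characteristic function of its sum is positive, and

$$\big(1-2p(1-p)(1-\cos2\pi\alpha j)\big)^N\ge\exp\big(-\omega\lambda(1-\cos2\pi\alpha j)\big). \tag{3.9}$$

We build the sequence in stages $i=2,3,\dots$ Stage $i$ begins with a packet of size $1$ and weight $1$. It continues, for $r=1,\dots,q-1$ in this order, with a packet of

$$\text{size }\ rq^i\qquad\text{and weight}\quad\frac{2r+1}{r^2}\cdot\frac{\log i}{\kappa_1^2}.$$

The packets of size $1$ ensure (1.2). The variances telescope: when the packet of size $j=rq^i$ begins, the accumulated variance is $(1+o(1))\kappa_1^{-2}j^2\log i$. Throughout stage $i$ we have $\log\log B_n\sim\log i$. This gives the bound on $R_n$.

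Now stop at the end of stage $I$, with $I$ large. Then $B\asymp q^I\sqrt{\log I}$, and $\varphi\ge e^{-\omega V}$ by (3.9). Consider $\alpha_i=q^{-i-1}$ for $I/2\le i\le I$. The packets of size $1$ contribute $o(1)$ to $V(\alpha_i)$. The other packets of the stages after $i$ contribute nothing, because their sizes are multiples of $q^{i+1}$. Bounding the stages before $i$ by (2.2), we obtain

$$V(\alpha_i)\le\frac{\log i}{\kappa_1^2}\Big(\sum_{r=1}^{q-1}\frac{2r+1}{q^2}\,h\Big(\frac rq\Big)+\frac{2\pi^2}{q^2}+o(1)\Big),$$

with $h$ as in the proof of Theorem 1. The sum over $r$ tends to $\kappa_*^2<\kappa_1^2$ as $q\to\infty$. So we may fix $q$ and $p_0$ such that $\omega V(\alpha_i)\le\gamma_0\log i$ for some $\gamma_0<1$.

Take $\gamma\in(\gamma_0,1)$. By (2.1) and (2.2), $\omega V\le\gamma\log i$ on $[\alpha_i-1/B,\alpha_i+1/B]$ when $I$ is large. These intervals are disjoint, because $1/B=o(\alpha_I)$. Since $\varphi>0$ everywhere,

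$$B\,P(Y=0)=B\int_{\mathbb T}\varphi\ge2\sum_{I/2\le i\le I}i^{-\gamma}\to\infty.\qquad\blacksquare$$

By Lemma 1, the same example shows that $\kappa_*^{-2}$ cannot be lowered in Theorems 1 and 2. We do not decide the boundary case $\kappa=\kappa_*$.

We return to Khintchine's model. If $\rho=\infty$ and $a\in\mathcal K$ is reduced, then $V_x(\alpha)\to\infty$ for every $\alpha\notin\mathbb Z$, and Theorem 3 gives $c_n\sim\tilde c_n$. If $\rho=1$, Theorem 3 says that the LLT holds exactly when $G=\{0\}$. The next theorem gives the asymptotics for every $G$. Define the *singular series*

$$\mathfrak S_x(m)=\sum_{\alpha\in G}e^{-V_1(\alpha)}\,e\big(\chi_x(\alpha)-m\alpha\big),\qquad\chi_x(\alpha)=\frac1{2\pi}\sum_ja_jx^j\sin2\pi\alpha j .$$

It is real, since the terms at $\alpha$ and $-\alpha$ are conjugate.

**Theorem 5 (Asymptotic formula for $c_n$).** *Let $a\in\mathcal K$ and $\rho=1$.*

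*(i) The group $G$ is countable, and $\sum_{\alpha\in G}e^{-V_1(\alpha)}<\infty$. As $x\uparrow1$, uniformly in $m$,*

$$\sqrt{2\pi}\,B_xP(Y_x=m)=e^{-(m-M_x)^2/2B_x^2}\,\mathfrak S_x(m)+o(1).$$

*(ii) If $a$ is reduced, then $\mathfrak S_{x_n}(n)$ lies between two positive constants for large $n$, and*

$$c_n\sim\mathfrak S_{x_n}(n)\,\tilde c_n .$$

**Proof.** (i) By Lemma 1, the estimates (3.6)–(3.8) are available. Fix $T>0$ and put $G_T=\{V_1\le T\}$. Choose $\delta$ small and $A\ge1$ large, so that

$$2\beta\log\log\frac1{2\delta}>4T,\qquad 8cA^2>4T .$$

Letting $x\uparrow1$ in (3.7) shows that $V_1(\theta)>4T$ for $0<|\theta|\le\delta$. By (2.1), distinct points of $G_T$ are then more than $\delta$ apart. So $G_T$ is finite and $G$ is countable.

Call $[\alpha-A/B,\alpha+A/B]$, for $\alpha\in G_T$, the *major arcs*. They are disjoint for $x$ near $1$. We claim that $V_x\ge T$ off the major arcs when $x$ is near $1$. At a point $\alpha+\theta$ with $\alpha\in G_T$ and $A/B\le|\theta|\le\delta$, (2.1) and (3.7) give $\sqrt{V_x}\ge2\sqrt T-\sqrt T$. The points at distance at least $\delta$ from $G_T$ form a compact set. It is covered by the increasing open sets $\{V_x>T\}$, hence by one of them. This proves the claim. By (3.6), the complement of the major arcs contributes $O(e^{-(1-\tau)T})$ to $B\int|\varphi_x|$.

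For $\alpha\in G_T$ and $|\theta|\le A/B$ we have

$$\frac{\varphi_x(\alpha+\theta)}{\varphi_x(\alpha)\varphi_x(\theta)}=\exp\sum_ja_jx^j\big(e(j\alpha)-1\big)\big(e(j\theta)-1\big).$$

For fixed $J$, the terms $j\le J$ tend to zero uniformly in $\theta$. By the Cauchy–Schwarz inequality and (2.2), the remaining terms total at most

$$2\sqrt2\,\pi A\Big(\sum_{j>J}a_j(1-\cos2\pi\alpha j)\Big)^{1/2}.$$

This is small for large $J$, because $\alpha\in G$. So the ratio tends to $1$ uniformly. Also $\varphi_x(\alpha)=e^{-V_1(\alpha)}e(\chi_x(\alpha))+o(1)$. This has two consequences.

First, the arc at $\alpha$ contributes $e^{-V_1(\alpha)}\int_{-A}^Ae^{-2\pi^2t^2}dt+o(1)$ to $B\int|\varphi_x|$. By (3.6) with $E=\mathbb T$, the sum $\sum_{\alpha\in G_T}e^{-V_1(\alpha)}$ is therefore bounded independently of $T$.

Second, by (3.8), the same arc contributes

$$e^{-V_1(\alpha)}e\big(\chi_x(\alpha)-m\alpha\big)\Big(e^{-(m-M)^2/2B^2}+O(1/A)\Big)+o(1)$$

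to $\sqrt{2\pi}BP(Y_x=m)$. Sum over $G_T$, and let $x\uparrow1$, $A\to\infty$ and $T\to\infty$, in this order. This proves (i).

(ii) By (i) and (2.5), it suffices to show that $\liminf B_{x_n}P(Y_{x_n}=n)>0$. Choose $s$ with $\gcd\{j\le s:a_j>0\}=1$. Let $a'$ be obtained from $a$ by replacing $a_1,\dots,a_s$ by zeros, and mark its associated quantities with a prime. The mean and variance change by $O(1)$. So $a'\in\mathcal K$, with a slightly larger $\kappa$, and it has the same group $G$.

The average of $\mathfrak S'_x$ over any $H$ consecutive integers differs from $1$ by at most

$$\sum_{\alpha\in G\setminus\{0\}}e^{-V_1'(\alpha)}\min\Big(1,\frac1{H|\sin\pi\alpha|}\Big).$$

Fix $H$ so large that this is less than $\frac12$. Write $Y_x=Y_x'+Y_x''$, where $Y''_x=\sum_{j\le s}jZ_j$. By the choice of $s$, there are $i_0$ and $p>0$ such that $P(Y_x''=i)\ge p$ for $i_0\le i<i_0+H$ and $x\ge\frac12$. Part (i), applied to $a'$ at $x=x_n$, now gives

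$$\sqrt{2\pi}BP(Y_x=n)\ge p\sum_{i=i_0}^{i_0+H-1}\sqrt{2\pi}BP(Y_x'=n-i)\ge\frac{pH}2+o(1).\qquad\blacksquare$$

For rapidly growing weights the criterion is a matter of divisibility only.

**Proposition 2.** *If $\liminf_{u\to\infty}u^{-2}\sum_{u<j\le2u}a_j>0$, then every resonance is rational. In this case $G=\{0\}$ if and only if $\sum_{p\nmid j}a_j=\infty$ for every prime $p$.*

**Proof.** Let $\alpha\in G$. The part of the series $V_1(\alpha)$ with $2^k<j\le2^{k+1}$ tends to zero as $k\to\infty$. So there are integers $j_k$ in this range, and integers $r_k$, with $|j_k\alpha-r_k|=o(2^{-k})$. Then the integer $r_kj_{k+1}-r_{k+1}j_k$ tends to zero. Hence $r_k/j_k$ is eventually constant, and equal to $\alpha$.

A nontrivial subgroup of $\mathbb Q/\mathbb Z$ contains $1/p$ for some prime $p$. Finally, $1/p\in G$ if and only if $\sum_{p\nmid j}a_j<\infty$. $\blacksquare$

**Example 1 (irrational resonances).** Let $0<l<2$. Put $a_j=j^l$ if $j$ is a Fibonacci number $F_k$, and $a_j=0$ otherwise. Then (2.7) holds. Consecutive Fibonacci numbers are coprime, so there is no nonzero rational resonance. But the golden ratio $\vartheta$ satisfies $|F_k\vartheta-F_{k+1}|=\vartheta^{-k}$, so $\vartheta\in G$. Thus the LLT fails, and the exponent $2$ in Proposition 2 is sharp. Gamkrelidze used the golden ratio for a similar purpose; see [21].

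**Example 2 (the iterated logarithm is needed in Khintchine's model).** Let $0<\varepsilon<1$. For $k\ge3$ put $a_{2^k}=(\log k)^{1-\varepsilon}$ and $a_{2^k+1}=1$, and let all other weights vanish.

By (2.1), the $k$-th pair of weights contributes at least $\frac12(1-\cos2\pi\alpha)$ to $V_1(\alpha)$. So $G=\{0\}$. Also $D_1(u)\asymp u^2(\log\log u)^{1-\varepsilon}$, and the proof of Proposition 1 gives Lindeberg's condition.

Take $x=\exp(-2^{-I})$. For $I/2\le i\le I$ we have $V_x(2^{-i})=O((\log I)^{1-\varepsilon})$. Integrating over the disjoint intervals $|\alpha-2^{-i}|\le1/B$, as in Theorem 4, gives

$$B\max_mP(Y_x=m)\ge B\sum_mP(Y_x=m)^2=B\int_{\mathbb T}e^{-2V_x}\ge I^{1-o(1)} .$$

So the LLT fails.

**Historical remarks.** Theorem 3 contains Gnedenko's theorem for identically distributed summands of finite variance, and the uniformly bounded case of Prokhorov [18]. For uniformly bounded summands, Dolgopyat and Hafouta [4] state the criterion in the form (1.2), and find trigonometric corrections at rational frequencies. Their corrections are the closest precedent for Theorem 5(i). The extensions of Rozanov [20] and of Mineka and Silverman [15] still require a fixed share of the variance to come from a fixed bounded range. In the lattice case this corresponds to bounded $U$ in Theorem 2.

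Mukhin [16] gave sufficient conditions in terms of the growth of structural characteristics of the summands. His necessary and sufficient condition, reworked by Weber [22], concerns the smoothness of the law of the sum itself. We know of no earlier result that identifies the threshold (1.1).

For Khintchine's model, the formula $c_n\sim\tilde c_n$ was proved in [7, 12, 17] under the bounds $j^{l_1-1}\ll a_j\ll j^{l_2-1}$ with $l_1>2l_2/3$. Hayman's general method [14] requires $|\varphi|=o(1/B)$ away from the origin, whereas we need only $\varphi\to0$. For instance, take $a_j=1$ for even $j$ and $a_j=1/(j\log j)$ for odd $j\ge3$. Then $V_x(\frac12)=O(\log\log B)$, so Hayman's condition fails, but Theorem 3 and Proposition 2 give the LLT.

## 4. Application 1: equilibrium of coagulation-fragmentation processes

Consider $n$ particles divided into groups. Two groups of sizes $i$ and $j$ merge at rate $\psi(i,j)$, and the reverse splitting has rate $\phi(i,j)$. With mass action kinetics and $\psi(i,j)/\phi(i,j)=a_{i+j}/(a_ia_j)$, the process is reversible [5, 8]. Its equilibrium is

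$$\mu_n(k_1,\dots,k_n)=\frac1{c_n}\prod_j\frac{a_j^{k_j}}{k_j!},\qquad\sum_jjk_j=n .$$

This measure makes sense for any nonnegative weights with $c_n>0$. Let $N_j$ be the number of groups of size $j$. For regularly varying weights, it was shown in [8] that the $N_j$ become independent Poisson variables. The result was presented there as an instance of a general principle for mean-field models. We determine exactly when it holds in the class $\mathcal K$.

**Theorem 6.** *Let $a\in\mathcal K$ be reduced, with $\rho=1$. The following are equivalent:*

*(a) $\sum_ja_j\sin^2\pi\alpha j=\infty$ for every $\alpha\notin\mathbb Z$;*

*(b) the family $Y_x$ obeys the LLT;*

*(c) $c_n\sim\tilde c_n$;*

*(d) $c_{n-1}/c_n\to1$;*

*(e) for every $s$, the vector $(N_1,\dots,N_s)$ converges in law to a vector of independent Poisson variables with means $a_1,\dots,a_s$.*

*Whether or not these conditions hold,*

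$$\mu_n(N_1=k_1,\dots,N_s=k_s)=\frac{\mathfrak S'_{x_n}\big(n-\sum_{j\le s}jk_j\big)}{\mathfrak S_{x_n}(n)}\prod_{j\le s}\frac{a_j^{k_j}e^{-a_j}}{k_j!}+o(1), \tag{4.1}$$

*where $\mathfrak S'$ is the singular series of the sequence with $a_1,\dots,a_s$ replaced by zeros.*

**Proof.** Theorem 3 gives (a)⇔(b). Formula (2.5) with $x=x_n$ and $m=n$ gives (b)⇒(c).

(c)⇒(d). The point $x_n$ minimizes $g(x)x^{-n}$. Hence

$$x_{n-1}\le\frac{g(x_{n-1})x_{n-1}^{-(n-1)}}{g(x_n)x_n^{-n}}\le x_n,$$

and both bounds tend to $1$. Splitting the sum for the variance at $U=U_{x_n}$ gives

$$0\le B_{x_n}^2-B_{x_{n-1}}^2\le U\,(M_{x_n}-M_{x_{n-1}})+B_{x_n}^2-D_{x_n}(U)=o(B_{x_n}^2). \tag{4.2}$$

So $\tilde c_{n-1}/\tilde c_n\to1$, and (d) follows.

(d)⇒(a). We have $P(Y_x=m-1)/P(Y_x=m)=c_{m-1}/(xc_m)$, which tends to $1$ as $m\to\infty$ and $x\uparrow1$. Also $Y_x\to\infty$ in probability, by the central limit theorem and $M_x/B_x\to\infty$. So the right side of (3.5) tends to zero. Thus $e^{-V_1(\alpha)}=\lim|\varphi_x(\alpha)|=0$ for $\alpha\notin\mathbb Z$.

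(d)⇔(e). This equivalence is known (see [11]); we include the short argument. The joint factorial moment of $(N_1,\dots,N_s)$ of order $(k_1,\dots,k_s)$ equals

$$\frac{c_{n-\sum jk_j}}{c_n}\prod_{j\le s} a_j^{k_j}.$$

So (d) implies (e). Conversely,

$$\mu_n(N_j=1)=a_j\,\frac{c_{n-j}}{c_n}\,\mu_{n-j}(N_j=0).$$

Hence (e) gives $c_{n-j}/c_n\to1$ whenever $a_j>0$. The integers $j$ for which this limit holds form a group. Since $a$ is reduced, the group contains $1$.

Finally, $\mu_n$ is the law of $(Z_j)$ given $Y_x=n$. So the left side of (4.1) equals

$$\frac{P(Y_x'=n-\sum_{j\le s}jk_j)}{P(Y_x=n)}\prod_{j\le s}P(Z_j=k_j).$$

Take $x=x_n$ and apply Theorem 5 to $a$ and $a'$. $\blacksquare$

**Remark 2.** Adding $2^{-j}$ to the weights of Example 1 makes them all positive, and changes neither (2.7) nor $G$. We obtain a reversible process for which the Poisson limit (e) fails, although there is no obstruction modulo any integer.

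## 5. Application 2: assemblies and selections

An assembly with $m_j$ components of size $j$ corresponds to $a_j=m_j/j!$, so Theorems 5 and 6 apply to it directly. Selections have the generating function

$$g(z)=\prod_j(1+z^j)^{m_j}=\sum_nc_nz^n .$$

They were left outside the setting of [8], because $\log g$ has coefficients of both signs. Theorem 3 covers them.

Choose each component of size $j$ independently with probability $\pi_j=x^j/(1+x^j)$, where $0<x<1$. Let $Y_x$ be the total size. Then $P(Y_x=m)=c_mx^m/g(x)$, and

$$M_x=\sum jm_j\pi_j,\qquad B_x^2=\sum j^2m_j\pi_j(1-\pi_j).$$

Define $x_n$ by $M_{x_n}=n$, and $\tilde c_n$ by (2.6).

**Theorem 7.** *Let the nonnegative integers $m_j$ satisfy* (2.7) *or* (2.8) *in place of $a_j$. Then $c_n\sim\tilde c_n$ if and only if*

$$\prod_j|\cos\pi\alpha j|^{m_j}=0\qquad\text{for every }\alpha\notin\mathbb Z. \tag{5.1}$$

**Proof.** The variable $Y_x$ is of kind (I), with $\nu_x(j)=m_j\pi_j(1-\pi_j)$. This increases with $x$ and lies between $\frac14m_jx^j$ and $m_jx^j$. So Proposition 1 gives (K$_\kappa$) for every $\kappa$. Moreover,

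$$|\varphi_x(\alpha)|^2=\prod_j\big(1-4\pi_j(1-\pi_j)\sin^2\pi\alpha j\big)^{m_j},$$

which decreases to the square of the product in (5.1). By Theorem 3, (5.1) implies the LLT, and hence $c_n\sim\tilde c_n$.

For the converse, repeat the steps (c)⇒(d)⇒(a) in the proof of Theorem 6. Inequality (4.2) remains true, because $p\mapsto p(1-p)$ is $1$-Lipschitz. $\blacksquare$

When $m_j$ is the indicator of a set $\{u_1<u_2<\cdots\}$, the number $c_n$ counts partitions into distinct parts from that set. Write $\|\cdot\|$ for the distance to the nearest integer. Roth and Szekeres [19] proved $c_n\sim\tilde c_n$, with an error term, under two hypotheses:

$$\frac{\log u_k}{\log k}\ \text{ has a finite limit},\qquad\frac1{\log k}\inf_{1/(2u_k)<\alpha\le1/2}\ \sum_{i\le k}\|u_i\alpha\|^2\to\infty .$$

The first implies (2.8). So, for the main term, Theorem 7 replaces the second by a condition that is necessary and sufficient.

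Cassels [3] proved that $c_n>0$ for all large $n$ if $\sum_i\|u_i\alpha\|^2=\infty$ for every $\alpha\notin\mathbb Z$, and if the number of parts in $(u,2u]$ divided by $\log\log u$ tends to infinity. Under the additional doubling condition in (2.7), Theorem 7 turns his conclusion into an asymptotic formula.

## 6. Application 3: densities in additive number systems

An additive number system is a free commutative monoid with an additive norm, having $p_j<\infty$ generators of norm $j$. The numbers $C_n$ of elements of norm $n$ satisfy

$$\sum_nC_nz^n=\prod_j(1-z^j)^{-p_j}.$$

A *partition set* is obtained by dividing the generators into finitely many classes, and requiring the number of summands from each class to be equal to, at most, or at least a given number. Its *asymptotic density* is the limit, if it exists, of the proportion of elements of norm $n$ that it contains.

We use Compton's density theorem [2, Ch. 5] in the following form. Suppose that $C_{n-1}/C_n\to\rho\in(0,1)$, and that $C_{n-k}/C_n=O(\rho^k)$ uniformly for $0\le k\le n$ and large $n$. Then every partition set has an asymptotic density.

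The known ways of checking these hypotheses start from regularity of the individual $p_j$, such as the ratio condition of Bell and Burris [1]. We need only a growth condition, and we obtain an equivalence.

**Theorem 8.** *Let $0<\rho<1$. Suppose that the sequence $p_j\rho^j$ is reduced and satisfies* (2.7) *or* (2.8). *Then every partition set has an asymptotic density if and only if*

$$\sum_jp_j\rho^j\sin^2\pi\alpha j=\infty\qquad\text{for every }\alpha\notin\mathbb Z. \tag{6.1}$$

**Proof.** The numbers $c_n=C_n\rho^n$ are the coefficients of $\exp\sum a_jz^j$, where

$$a_j=\frac{\rho^j}j\sum_{d\mid j}dp_d=p_j\rho^j+O\big(j^{O(1)}\rho^{j/2}\big),\qquad a_j\ge p_j\rho^j .$$

So $a$ is reduced, satisfies the same growth condition, and has the same resonances as the sequence $p_j\rho^j$.

Assume (6.1). Theorem 6 gives $C_{n-1}/C_n\to\rho$. The LLT gives $P(Y_{x_n}=n-k)\le2P(Y_{x_n}=n)$ for all $k$, once $n$ is large. By (2.5), $c_{n-k}\le2x_n^kc_n\le2c_n$, that is, $C_{n-k}\le2\rho^kC_n$. So Compton's theorem applies.

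Conversely, assume that all partition sets have densities. The elements containing a given generator of norm $j$ form a partition set, which has $C_{n-j}$ elements of norm $n$. So $C_{n-j}/C_n$ converges. The series $\sum C_nz^n$ has radius of convergence $\rho$, so the limit is $\rho^j$. Thus $c_{n-j}/c_n\to1$ whenever $p_j>0$. Since these $j$ have greatest common divisor $1$, we get $c_{n-1}/c_n\to1$. Theorem 6 now gives (6.1). $\blacksquare$

## References

1. J. P. Bell and S. N. Burris, Asymptotics for logical limit laws: when the growth of the components is in an RT class, *Trans. Amer. Math. Soc.* 355 (2003).
2. S. N. Burris, *Number Theoretic Density and Logical Limit Laws*, Amer. Math. Soc., 2001.
3. J. W. S. Cassels, On the representation of integers as the sums of distinct summands taken from a fixed set, *Acta Sci. Math. (Szeged)* 21 (1960).
4. D. Dolgopyat and Y. Hafouta, Edgeworth expansions for independent bounded integer valued random variables, *Stochastic Process. Appl.* 152 (2022).
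5. R. Durrett, B. L. Granovsky and S. Gueron, The equilibrium behavior of reversible coagulation-fragmentation processes, *J. Theoret. Probab.* 12 (1999).
6. C.-G. Esseen, On the concentration function of a sum of independent random variables, *Z. Wahrsch. Verw. Gebiete* 9 (1968).
7. G. A. Freiman and B. L. Granovsky, Asymptotic formula for a partition function of reversible coagulation-fragmentation processes, *Israel J. Math.* 130 (2002).
8. G. A. Freiman and B. L. Granovsky, Clustering in coagulation-fragmentation processes, random combinatorial structures and additive number systems: asymptotic formulae and limiting laws, *Trans. Amer. Math. Soc.* 357 (2005).
9. N. G. Gamkrelidze, On the local limit theorem for lattice distributions, *Theory Probab. Appl.* 9 (1964).
10. N. G. Gamkrelidze, On connection between the local and integral theorems for latticed distributions, *Theory Probab. Appl.* 13 (1968).
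11. B. L. Granovsky, Asymptotics of counts of small components in random structures and models of coagulation-fragmentation, *ESAIM Probab. Stat.* 17 (2013).
12. B. L. Granovsky and D. Stark, Asymptotic enumeration and logical limit laws for expansive multisets and selections, *J. London Math. Soc.* 73 (2006).
13. G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* 8 (1977).
14. W. K. Hayman, A generalisation of Stirling's formula, *J. Reine Angew. Math.* 196 (1956).
15. J. Mineka and S. Silverman, A local limit theorem and recurrence conditions for sums of independent non-lattice random variables, *Ann. Math. Statist.* 41 (1970).
16. A. B. Mukhin, Local limit theorems for lattice random variables, *Theory Probab. Appl.* 36 (1991).
17. K. Panagiotou and L. Ramzews, Cluster statistics in expansive combinatorial structures, arXiv:2208.00925.
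18. Yu. V. Prokhorov, On a local limit theorem for lattice distributions, *Dokl. Akad. Nauk SSSR* 98 (1954).
19. K. F. Roth and G. Szekeres, Some asymptotic formulae in the theory of partitions, *Quart. J. Math. Oxford* 5 (1954).
20. Yu. A. Rozanov, On a local limit theorem for lattice distributions, *Theory Probab. Appl.* 2 (1957).
21. Z. Szewczak and M. Weber, Classical and almost sure local limit theorems, arXiv:2208.02700.
22. M. Weber, On Mukhin's necessary and sufficient condition for the validity of the local limit theorem, arXiv:2209.07968.
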